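\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\KZ}{KZ}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\title{Generalised Temperley--Lieb algebras of all unitary reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

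\begin{document}

\begin{abstract}
We attach a Temperley--Lieb quotient of the Hecke algebra to every irreducible unitary reflection group and every orbit of its reflecting hyperplanes, which answers a question of Lehrer and Lyu. The quotient is defined by relations of rank two. We prove that it is free over the ring of complex Laurent polynomials in the parameters and, using rational Cherednik algebras, describe its irreducible representations and decomposition matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Temperley--Lieb algebras of real and imprimitive reflection groups}
The algebra of Temperley and Lieb \cite{TL} arose from lattice models, and entered operator algebras and knot theory through the work of Jones \cite{Jo}. It is obtained from the Hecke algebra of the symmetric group by removing one linear character from each parabolic subalgebra of type $A_2$. Fan \cite{Fan} and Graham \cite{Gr} studied the corresponding quotients for Coxeter groups. These have bases indexed by the fully commutative elements, so their dimensions do not depend on the parameter. In type $B$, removing two linear characters of rank two gives the blob algebra of Martin and Saleur \cite{MS}; see \cite{MW}.

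Lehrer and Lyu \cite{LL1} extended this construction to the groups $G(r,1,n)$. Working in characteristic zero, with semisimple parabolic subalgebras of rank two, they showed that their algebra $TL_{r,1,n}$ is graded cellular and quasi-hereditary of dimension $\binom r2\binom{2n}{n}-r^2+2r$, and they found its decomposition numbers. The groups $G(r,p,n)$ are the subject of their sequel \cite{LL2}. At the end of \cite{LL1} they ask whether there are Temperley--Lieb algebras for all unitary reflection groups.

The difficulty is to control the size of the quotient. Relations of rank two need not define a flat family. For instance, if \emph{both} linear characters of type $A_2$ are removed from the Hecke algebra of $\mathfrak S_n$, $n\geq5$, the quotient is zero for generic $q$, but at $q=\sqrt{-1}$ it maps onto Jones' algebra of index two. The known proofs of flatness use reduced expressions, diagrams or KLR generators. None of these is available for the non-real exceptional groups, whose Hecke algebras are still largely studied by computer; see \cite{CCPP}.

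\subsection{Objectives of this paper}
In Definition \ref{def} we attach an algebra $TL(W,\cC)$ to each irreducible unitary reflection group $W$ and each orbit $\cC$ of reflecting hyperplanes. One rule is used for all groups. The irreducible representations of a parabolic subalgebra of rank two are sorted by the proportion of eigenvalues different from $1$ taken by the generators attached to $\cC$, and only the two lowest levels are kept. This recovers $TL_{r,1,n}$, the blob algebra, and the algebras of Fan and Graham in types $A$, $D$, $E$ and $H$.

Our main result is Theorem \ref{free}: the algebra $TL(W,\cC)$ is free over $\C[u^{\pm1}]$, the ring of Laurent polynomials in the Hecke parameters. Its dimension at every complex specialisation is
\[
\sum_{\chi\in\Lambda}(\dim\chi)^2,
\]
where $\Lambda$ is the set of irreducible representations of $W$ which obey the same rule. No semisimplicity is assumed.

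For $W\neq G_{25},G_{32}$, Theorem \ref{simples} gives a filtration of each specialisation by Specht modules, classifies its simple modules, and identifies its decomposition matrix with a submatrix of that of category $\cO$. The two omitted groups are treated by explicit bases. If the reflections of $W$ form a single class of involutions and $q\neq-1$, then the algebra is quasi-hereditary, by Theorem \ref{qh}. This covers $G_{24}$, $G_{27}$, $G_{29}$, $G_{31}$, $G_{33}$ and $G_{34}$.

\subsection{The content of this work}
Section \ref{s2} recalls category $\cO$ of the rational Cherednik algebra, following Ginzburg, Guay, Opdam and Rouquier \cite{GGOR}, and the restriction functors of Bezrukavnikov and Etingof \cite{BE}. In Section \ref{s3} we define $TL(W,\cC)$ and translate its relations into a condition on objects of $\cO$ in codimension two.

The central step is Theorem \ref{key}. It says that a standard module $\Delta(\chi)$ can have a non-torsion quotient satisfying this condition only if $\chi\in\Lambda$. To prove it, we restrict the quotient to an intersection of mutually orthogonal mirrors. There it becomes a quotient of a trivial vector bundle, so its degree is non-negative. The degree is computed by the residues of a logarithmic connection, and the Temperley--Lieb relations make these residues as small as possible. The resulting equality forces $\chi\in\Lambda$. Sections \ref{s5} and \ref{s6} draw the consequences.

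The residue formula for the degree is classical \cite[Appendix B]{EV}. Dunkl operators were restricted to intersections of mirrors by Feigin \cite{Fe}, and constraints on category $\cO$ were obtained from such intersections in \cite{GGJL}. The minimality conditions are suggested by truncated induction \cite{LS}. The classification of reflection groups enters through Lemma \ref{list} and the small groups of Sections \ref{s42} and \ref{s52}.

\section{Reflection groups, Hecke algebras and category $\cO$}\label{s2}

\subsection{Flats and heights}
Let $W\subset GL(V)$ be an irreducible unitary reflection group with set of reflecting hyperplanes $\cA$. We fix a $W$-orbit $\cC\subseteq\cA$. A \emph{flat} is an intersection $X$ of members of $\cA$, and $X^\circ$ is the set of its points which lie on no smaller flat. The pointwise stabiliser $W_X$ is a reflection group on $V/X$, called a parabolic subgroup. We always equip it with the set $\cC_X=\{H\in\cC\mid H\supseteq X\}$, which may consist of several $W_X$-orbits.

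For $H\in\cA$ let $\alpha_H$ be a defining linear form and let $e_H=|W_H|$. Put
\[
\ep_H=1-\frac1{e_H}\sum_{w\in W_H}w,\qquad \nu_X=\sum_{H\in\cC_X}\ep_H .
\]
The element $\nu_X$ is central in $\C W_X$, and self-adjoint in unitary representations. It acts on $\tau\in\Irr W_X$ by the scalar
\[
\nu(\tau)=\frac1{\dim\tau}\sum_{H\in\cC_X}\dim(\ep_H\tau),
\]
which we call the \emph{height} of $\tau$.

Let $\cY$ be the set of flats $Y$ of codimension two with $W_Y$ irreducible. For $Y\in\cY$, let $m_Y$ be the least positive height of an element of $\Irr W_Y$. If $\cC_Y$ is empty we put $m_Y=0$.

\begin{defn}
A representation of $W_X$ is \emph{admissible} if, for every $Y\in\cY$ containing $X$, all constituents of its restriction to $W_Y$ have height at most $m_Y$. We write $\Lambda$ for the set of admissible elements of $\Irr W$.
\end{defn}

A flat $Z$ of codimension $\ell$ is \emph{Boolean} if it lies on exactly $\ell$ hyperplanes and all of them belong to $\cC$. Then $W_Z$ is the direct product of the corresponding cyclic groups, and we put $\ep_Z=\prod_{H\supseteq Z}\ep_H$. In particular $V$ is Boolean and $\ep_V=1$.

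Let $\cX(Z)$ be the set of flats of codimension one in $Z$. A hyperplane not containing $Z$ contains exactly one of them. Hence, for $\chi\in\Irr W$,
\begin{equation}\label{sum}
\nu(\chi)=\ell+\sum_{X\in\cX(Z)}(\nu_X-\ell)\qquad\text{as operators on }\ep_Z\chi .
\end{equation}
Let $m(X,Z)$ be the least height of a representation $\tau\in\Irr W_X$ with $\ep_Z\tau\neq0$, and put
\[
m(Z)=\ell+\sum_{X\in\cX(Z)}\bigl(m(X,Z)-\ell\bigr).
\]
The self-adjoint operators $\nu_X-m(X,Z)$ are non-negative on $\ep_Z\chi$, so \eqref{sum} gives the following.

\begin{lem}\label{lower}
If $\ep_Z\chi\neq0$, then $\nu(\chi)\geq m(Z)$. If $\nu(\chi)=m(Z)$, then $\nu_X$ acts on $\ep_Z\chi$ by $m(X,Z)$ for every $X\in\cX(Z)$.
\end{lem}

For $X\in\cX(Z)$, the group $W_Z$ contains all irreducible factors of $W_X$ but one. We write
\begin{equation}\label{split}
W_X=W'\times W'',
\end{equation}
where $W'$ is that factor and $W''\subseteq W_Z$. Put $\widetilde W=G(r,1,n)$ if $W=G(r,p,n)$ with $r,n\geq3$, and $\widetilde W=W$ otherwise. This group normalises $W$ and preserves $\cC$.

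\begin{lem}\label{list}
Suppose that $W\neq G_{25},G_{32}$, and use the notation of \eqref{split}.
\begin{enumerate}
\item If $W'$ has rank at least three, then it is $A_3$, $B_3$, $H_3$, $D_4$ or $G(4,2,3)$, and all its hyperplanes belong to $\cC$.
\item If $W$ has a parabolic subgroup of type $D_4$, then $W$ is $D_n$, $E_n$, $G_{33}$ or $G_{34}$. In that case $\cC=\cA$, $\widetilde W=W$, and every $W_Y$, $Y\in\cY$, is of type $A_2$.
\item If $W'$ has rank two and $H\in\cC$ is one of its hyperplanes, then $H\cap V^{W''}$ is a Boolean flat in the $\widetilde W$-orbit of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the lists of parabolic subgroups in \cite[Chapter 6 and Appendix C]{OT}. If $\ell\leq1$, then (1) is vacuous and (3) holds because $\cC$ is an orbit. Boolean flats with $\ell\geq2$ do not occur in rank two, in $G_{24}$, $G_{26}$, $G_{27}$ or $F_4$, or when $\cC$ consists of the coordinate hyperplanes of $G(r,p,n)$.

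For the other orbit of $G(r,p,n)$, the irreducible parabolic subgroups are symmetric groups and groups $G(r,p,m)$. Among those of rank at least three, only $A_3$ and $D_4$ have a Boolean line. The hyperplanes of $G(r,p,2)$ which lie in $\cC$ are conjugate under $G(r,1,2)$, and this gives (3).

In the remaining groups $\cC=\cA$. For $E_n$, $H_3$ and $H_4$ the claims are read off the Coxeter diagram. The maximal parabolic subgroups of $G_{29}$ are of types $A_3$, $B_3$, $G(4,4,3)$ and $A_2\times A_1$. Those of $G_{31}$ are of types $A_3$, $G(4,2,3)$ and $A_2\times A_1$. The groups $G_{33}$ and $G_{34}$ have no parabolic subgroup $A_1^4$, and their irreducible proper parabolic subgroups are of types $A_m$, $D_m$, $G(3,3,m)$ and $G_{33}$. This proves (1) and (2). It also shows that if $\ell\geq2$ and $W'$ has rank two, then $W'$ is $A_2$ or $I_2(5)$. Its hyperplanes are then conjugate under $W'$, which gives (3).
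\end{proof}

\subsection{Hecke algebras}
Let $R=\C[u_{H,j}^{\pm1}]$, where $1\leq j<e_H$ and $u_{H,j}$ depends only on $j$ and on the orbit of $H$. The Hecke algebra $\cH$ of $W$ is the quotient of the group algebra over $R$ of the braid group by the relations
\[
(T_H-1)(T_H-u_{H,1})\cdots(T_H-u_{H,e_H-1})=0,
\]
where $T_H$ runs over the braid reflections about $H$ \cite{BMR}. Taking one eigenvalue to be $1$ loses nothing, since the braid reflections of each orbit may be rescaled. When $e_H=2$ for $H\in\cC$, we write $u_{H,1}=-q$.

The algebra $\cH$ is free of rank $|W|$ over $R$; see \cite{Et} and \cite[Section 3.1]{CC}. For each flat $X$, the Hecke algebra $\cH_X$ of $W_X$ over $R$ maps to $\cH$, and the map is canonical up to conjugation by a braid. A subscript $u$ denotes specialisation at a complex point of $\operatorname{Spec}R$.

\subsection{Category $\cO$}
For $1\leq j<e_H$ let $\iota_{H,j}=e_H^{-1}\sum_{w\in W_H}\det(w)^jw$, so that $\ep_H=\sum_j\iota_{H,j}$. Given complex numbers $k_{H,j}$, constant on orbits, put
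\[
z_H=e_H\sum_jk_{H,j}\iota_{H,j},\qquad z_X=\sum_{H\supseteq X}z_H .
\]
Let $c(\tau)$ be the scalar by which $z_X$ acts on $\tau\in\Irr W_X$. The rational Cherednik algebra is generated by $\C[V]$, $W$ and the Dunkl operators
\[
y_\xi=\partial_\xi+\sum_{H\in\cA}\frac{\alpha_H(\xi)}{\alpha_H}z_H\qquad(\xi\in V).
\]
The words \emph{torsion} and \emph{torsion-free} refer to the action of $\C[V]$. We use the following results from \cite[Sections 2, 3 and 5]{GGOR}; for (O3) see also \cite[Section 5]{Ro}.

\smallskip
\noindent(O1) Category $\cO=\cO(W)$ is a highest weight category. Its standard objects are $\Delta(\chi)=\C[V]\otimes\chi$, with simple heads $L(\chi)$ and projective covers $P(\chi)$. The Euler element acts on the part of degree $i$ of $\Delta(\chi)$ by $i-c(\chi)$. Thus every composition factor $L(\psi)$ of the radical of $\Delta(\chi)$ has $c(\chi)-c(\psi)\in\Z_{>0}$.

\noindent(O2) Put $u_{H,j}=\exp\bigl(2\pi i(k_{H,j}-j/e_H)\bigr)$. There is an exact functor $\KZ$ which identifies $\cH_u$-mod with the quotient of $\cO$ by the torsion objects, and $\dim\KZ(M)$ is the rank of $M$. It is represented by a projective object $P$ with $\KZ(P)=\cH_u$. In a standard filtration of $P$, the module $\Delta(\chi)$ occurs $\dim\chi$ times.

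\noindent(O3) The functor $\KZ$, the object $P$ and its standard filtrations deform flatly over the completion $\widehat R$ of $R$ at $u$. Over the fraction field of $\widehat R$, the modules $\KZ(\Delta(\chi))$ are the simple modules of the split semisimple Hecke algebra, and the rank of $T_H-1$ on $\KZ(\Delta(\chi))$ is $\dim\ep_H\chi$.
\smallskip

We write $S(\chi)=\KZ(\Delta(\chi))$, the \emph{Specht module}, and $D(\chi)=\KZ(L(\chi))$. By (O2), each $\cH_u$-module has a \emph{minimal lift} to $\cO$, which has no non-zero torsion subobject or quotient. It is a subquotient of every other lift.

Given $u$, we choose $k$ as follows. Take any $k^0$ giving $u$, and add $t/e_H$ to $k^0_{H,j}$ for all $H\in\cC$, where $t$ is a large positive multiple of $e_H$. This does not change $u$, and $z_X=z_X^0+t\nu_X$. We take $t$ so large that, for every parabolic subgroup,
\begin{equation}\label{chamber}
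\nu(\tau)>\nu(\sigma)\ \Longrightarrow\ \re c(\tau)>\re c(\sigma).
\end{equation}
One more lower bound on $t$ is imposed in Lemma \ref{degree}.

We say that $W_X$ has \emph{equal parameters} if all its hyperplanes lie in $\cC$ and have $e_H=2$. Then $z_{X'}=\kappa\nu_{X'}$ for all flats $X'\supseteq X$, where $\kappa$ is a constant with $\re\kappa>0$.

\subsection{Restriction to parabolic subgroups}
For $M\in\cO$ and $b\in V$, let $M(b)$ be the fibre of the coherent sheaf $M$ at $b$. For each flat $X$ there is an exact functor $\Res_X:\cO(W)\to\cO(W_X)$ with the following properties; see \cite[Section 3]{BE} and \cite[Section 2]{Sh}.

\smallskip
\noindent(R1) Restriction is transitive. In the Grothendieck group, $\Res_X\Delta(\chi)$ is the sum of the $\Delta(\tau)$ over the constituents $\tau$ of $\chi|_{W_X}$.

\noindent(R2) For $b\in X^\circ$, the completion of $M$ at $b$ is, $W_X$-equivariantly, the completion of $\Res_XM\otimes\C[X]$ at the origin. Hence $\Res_X$ preserves torsion-freeness, and $M(b)\cong(\Res_XM)(0)$ as $W_X$-modules.

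\noindent(R3) Under $\KZ$, the functor $\Res_X$ becomes restriction to $\cH_{X,u}$. It has a right adjoint which takes torsion objects to torsion objects.

\begin{lem}\label{factors}
Let $N$ be an object of category $\cO$ of a parabolic subgroup.
\begin{enumerate}
\item If $\tau$ occurs in $N(0)$, then $L(\tau)$ is a composition factor of $N$.
\item If $L(\psi)$ is a composition factor of $N$ with $\re c(\psi)$ maximal, then there is a non-zero map $\Delta(\psi)\to N$, and $\psi$ occurs in $N(0)$.
\item Suppose that the group is $W_1\times W_2$ and that $N$ is torsion-free. If $L(\tau_1)\boxtimes L(\tau_2)$ is a composition factor of $N$, then $L(\tau_1)$ is a composition factor of the restriction of $N$ to $W_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Taking fibres is right exact and $L(\tau)(0)=\tau$, which gives (1).

In (2), the generalised eigenspace of the Euler element for $-c(\psi)$ contains $\psi$. As $N$ has no eigenvalue of smaller real part, this space is killed by the $y_\xi$ and injects into $N(0)$.

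For (3), view $N$ as a direct sum of objects of $\cO(W_1)$, using the Euler element of $W_2$. The functor $N\mapsto\Hom(P(\tau_1),N)$ is exact, takes values in $\cO(W_2)$, and preserves torsion-freeness. Its value on $N$ is non-zero, so it has a composition factor $L(\sigma)$ which is not torsion. Then $L(\tau_1)\boxtimes L(\sigma)$ is a composition factor of $N$. Its restriction to $W_1$ is a non-zero sum of copies of $L(\tau_1)$.
\end{proof}

\section{Generalised Temperley--Lieb algebras $TL(W,\cC)$}\label{s3}

\subsection{The definition as a quotient of the Hecke algebra}
Let $K$ be an algebraic closure of the fraction field of $R$, and let $Y\in\cY$. The \emph{height} of a simple $K\cH_Y$-module $E$ is
\[
\frac1{\dim E}\sum_{H\in\cC_Y}\operatorname{rank}_E(T_H-1).
\]
By (O3), these are the same numbers as the heights of the elements of $\Irr W_Y$.

\begin{defn}\label{def}
Let $J_Y$ be the ideal of those elements of $\cH_Y$ which annihilate all simple $K\cH_Y$-modules of height at most $m_Y$. The \emph{generalised Temperley--Lieb algebra} of $(W,\cC)$ is
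\[
TL(W,\cC)=\cH/\langle J_Y\mid Y\in\cY\rangle .
\]
We write $TL_u$ for its specialisation at $u$.
\end{defn}

\begin{exmp}
Suppose that $W_Y$ is dihedral of order $2m$ and that all its hyperplanes lie in $\cC$. The heights are $0$, $m/2$ and $m$, and only the sign character has height $m$. So $J_Y$ is spanned by $\sum_{w\in W_Y}(-1)^{l(w)}T_w$, where $l$ is the length function. Up to the signs of the generators, this is the relation of Fan and Graham. Thus we recover their algebras in types $A$, $D$, $E$ and $H$. The same relations define $TL(W,\cA)$ for $G(r,r,n)$ with $n\geq3$, and for $G_{24}$, $G_{27}$, $G_{29}$, $G_{33}$ and $G_{34}$.
\end{exmp}

\begin{exmp}
Let $W=G(r,1,n)$ with $r\geq2$, and let $\cC$ consist of the non-coordinate hyperplanes. The groups $W_Y$ are $\mathfrak S_3$ and $G(r,1,2)$. For the latter the heights are $0$, $r/2$ and $r$. Those of height $r$ are the $r$ linear characters on which the transposition acts by $-1$.

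When the $\cH_{Y,u}$ are semisimple, the ideal defining $TL_u$ is therefore generated by the central idempotents of these characters and of the sign character of $\mathfrak S_3$. After changing the signs of the transposition generators, this is the algebra $TL_{r,1,n}$ of \cite{LL1}. The set $\Lambda$ consists of the multipartitions with at most two non-empty components, each of them a single row.
\end{exmp}

For $G_4\subset G_{25},G_{32}$ and for $G(4,2,2)\subset G_{31}$, the rule also removes some non-linear characters.

\subsection{Realisation of the relations in category $\cO$}
Fix $u$ and choose $k$ as in Section \ref{s2}.

\begin{defn}
An object $M$ of $\cO$ is \emph{locally admissible} if, for every $Y\in\cY$, all composition factors $L(\tau)$ of $\Res_YM$ have $\nu(\tau)\leq m_Y$.
\end{defn}

We use the same definition for parabolic subgroups. The property passes to subquotients and restrictions. By (O1), (R1) and \eqref{chamber}, the module $\Delta(\chi)$ is locally admissible for $\chi\in\Lambda$.

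\begin{lem}\label{lift}
The minimal lift of a finite-dimensional $TL_u$-module is locally admissible.
\end{lem}

\begin{proof}
Fix $Y\in\cY$, and let $\widehat P$ be the deformation of the projective object representing $\KZ$ for $W_Y$. By \eqref{chamber} there is an exact sequence
\[
0\to\widehat P'\to\widehat P\to\widehat Q\to0
\]
in which $\widehat P'$ is filtered by standard modules of height greater than $m_Y$, and $\widehat Q$ by standard modules of height at most $m_Y$.

The module $\KZ(\widehat Q)$ is free over $\widehat R$. Over the fraction field, $\KZ(\widehat P')$ is the sum of the blocks of height greater than $m_Y$. As $\cH_Y/J_Y$ is torsion-free and $\widehat R$ is flat over $R$, it follows that $\KZ(\widehat P')=\widehat R\otimes_RJ_Y$. Specialising, we obtain
\[
(\cH_Y/J_Y)_u=\KZ(Q),
\]
where all composition factors of $Q$ have height at most $m_Y$, by (O1) and \eqref{chamber}. Consequently every finite-dimensional $(\cH_Y/J_Y)_u$-module has a lift with this property, namely a quotient of a sum of copies of $Q$.

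Now let $M$ be the minimal lift of a $TL_u$-module $D$. By (R2) and (R3), $\Res_YM$ has no non-zero torsion subobject or quotient, so it is the minimal lift of the restriction of $D$. It is therefore a subquotient of the lift just found.
\end{proof}

\section{Locally admissible quotients of standard modules}\label{s4}

\subsection{A degree inequality}
In this subsection $W$ may be replaced by any of its parabolic subgroups. We call a Boolean flat $Z$ \emph{active} for $M\in\cO$ if $\ep_ZM(b)\neq0$ for general $b\in Z$. The same then holds for all $b\in Z$, by semicontinuity. The flat $V$ is active whenever $M$ is not torsion. For each flat $X$, we write $b_X$ for a general point of $X$.

\begin{lem}\label{degree}
Let $M$ be a quotient of $\Delta(\chi)$, and let $Z\neq0$ be an active Boolean flat of codimension $\ell$. For $X\in\cX(Z)$, let $n_X$ be the largest height of a constituent $\tau$ of $M(b_X)$ with $\ep_Z\tau\neq0$. Then
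\begin{equation}\label{ineq}
\nu(\chi)\leq\ell+\sum_{X\in\cX(Z)}(n_X-\ell).
\end{equation}
Suppose that the group has equal parameters and that equality holds. Then there is a non-zero $v\in\ep_Z\chi$ such that, for every $X\in\cX(Z)$, all constituents of $\C W_Xv$ occur in $M(b_X)$ and have height $n_X$.
\end{lem}

\begin{proof}
Write $M=\Delta(\chi)/N$ and $U=\ep_Z\chi$. For $\xi\in Z$ we have $\alpha_H(\xi)=0$ whenever $H\supseteq Z$. Invert the other $\alpha_H$, and consider
\[
\nabla_\xi=y_\xi-\sum_{H\not\supseteq Z}\frac{\alpha_H(\xi)}{\alpha_H}z_H .
\]
This operator preserves the localisation of $N$, satisfies the Leibniz rule, and sends $1\otimes v$ to $-\sum_H\alpha_H(\xi)\alpha_H^{-1}\otimes z_Hv$. It therefore descends to $Z^\circ$. Let $\lambda_X$ be a linear form on $Z$ defining $X$, and put $A_X=z_X-z_Z$, which commutes with $W_Z$. We obtain a connection
\[
\nabla=d-\sum_{X\in\cX(Z)}\frac{d\lambda_X}{\lambda_X}A_X
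\]
on the trivial bundle over $Z^\circ$ with fibre $U$, and it preserves the image of $\ep_ZN$.

Let $F$ be the quotient of $\ep_Z(\C[Z]\otimes_{\C[V]}M)$ by its $\C[Z]$-torsion. It is a graded quotient of $\C[Z]\otimes U$ of rank $\rho>0$, and it is locally free outside codimension two. The Pl\"ucker coordinates of this quotient form a homogeneous polynomial map
\[
f:Z\to{\textstyle\bigwedge^\rho}U^*
\]
whose components have no common factor. Let $A_X$ act on $\bigwedge^\rho U$ as a derivation. Since the kernel of the quotient map is stable under $\nabla$, we have
\begin{equation}\label{flat}
df+\sum_X\frac{d\lambda_X}{\lambda_X}\,f\circ A_X=\omega f
\end{equation}
for a rational $1$-form $\omega$.

The map $f$ vanishes on no hypersurface. So $\omega$ has poles only along the flats $X$, with polar parts $\mu_X\,d\lambda_X/\lambda_X$, where $f\circ A_X=\mu_Xf$ on $X$. Being an eigenvalue, $\mu_X$ is constant. The form $\omega-\sum_X\mu_X\,d\lambda_X/\lambda_X$ is polynomial and invariant under dilations, so it is zero. Contracting \eqref{flat} with the Euler vector field gives
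\begin{equation}\label{res}
\deg f=\sum_X\mu_X-\mu,
\end{equation}
where $\mu$ is a sum of $\rho$ eigenvalues of $\sum_XA_X=c(\chi)-z_Z$ on $U$.

The equation $f\circ A_X=\mu_Xf$ at $b_X$ says that $A_X$ descends to the quotient $F(b_X)$ of $U$, with trace $\mu_X$. This quotient factors through $\ep_ZM(b_X)$. Now $z_X=z^0_X+t\nu_X$, and $\nu_Z=\ell$ on $U$. Taking real parts in \eqref{res}, we find
\[
0\leq\frac{\deg f}{\rho}\leq t\Bigl(\ell+\sum_X(n_X-\ell)-\nu(\chi)\Bigr)+C,
\]
where $C$ depends only on $W$ and $k^0$. The expression in brackets lies in a finite set which does not depend on $t$. For $t$ sufficiently large, as we now assume, it cannot be negative. This proves \eqref{ineq}.

With equal parameters, \eqref{res} becomes
\[
\deg f=\kappa\sum_X\operatorname{tr}\bigl(\nu_X-n_X\mid F(b_X)\bigr)
\]
when equality holds in \eqref{ineq}. Each trace is non-positive and $\re\kappa>0$. Hence $f$ is constant and $\nu_X=n_X$ on $F(b_X)$ for all $X$. Thus all the $F(b_X)$ are the same quotient $U/U'$, and $U'$ is stable under the $\nu_X$.

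Let $e\in\C W_X$ be the central idempotent of the irreducible representations which do not occur in $M(b_X)$. Then $eU\subseteq U'$. Since $e$ and $\nu_X$ are self-adjoint, any non-zero $v\in U$ orthogonal to $U'$ satisfies $ev=0$ and $\nu_Xv=n_Xv$ for all $X$.
\end{proof}

\subsection{Five small groups}\label{s42}
Here $W$ is one of the five groups in Lemma \ref{list}(1), with equal parameters. The height is then
\[
\nu(\chi)=\frac12\sum_s\Bigl(1-\frac{\chi(s)}{\chi(1)}\Bigr),
\]
where $s$ runs over the reflections. The following table defines a number $\beta$ for the four real groups, and lists all irreducible representations of height at most $\beta$, with their heights in brackets. It is read off the character tables; see \cite{GP}.
\[
\begin{array}{c|c|l}
W&\beta&\\ \hline
A_3&3&1\ [0];\quad V\ [2];\quad \tau\ [3]\\
B_3&4&1\ [0];\quad V,\ \eta,\ \sigma\ [3];\quad \tau=V\otimes\eta\ [4]\\
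H_3&7&1\ [0];\quad V,\ V'\ [5];\quad \tau\ [6]\\
D_4&6&1\ [0];\quad V\ [3];\quad \sigma_1,\sigma_2,\sigma_3\ [4];\quad \tau,\ \bigwedge^2V,\ V\otimes\tau\ [6]
\end{array}
\]
For $A_3$ and $D_4$, the representation $\tau$ has dimension two and factors through $\mathfrak S_3$. The $\sigma_i$ come from the reflection representation of $\mathfrak S_4$. For $B_3$, the linear character $\eta$ is $-1$ on the coordinate reflections and $1$ on the others, and $\sigma$ is the two-dimensional representation of the quotient $\mathfrak S_3$. For $H_3$, $V'$ is the Galois conjugate of $V$, and $\tau$ is the five-dimensional representation trivial on $-1$.

The Boolean lines $Z$ of each of these groups form one orbit, and the following facts are immediate from the descriptions.

\smallskip
\noindent(T1) The representations $\bigwedge^2V$ and $V\otimes\tau$ of $D_4$ are not admissible. All other entries are admissible, and among these only $\tau$ has $\ep_Z\tau\neq0$. In particular $\tau$ has the least height among the irreducible representations not killed by $\ep_Z$.

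\noindent(T2) We have $\dim\ep_Z\tau=1$. For each hyperplane $H$, the space $\ep_H\tau$ is the sum of the $w\ep_Z\tau$ over those $w\in W$ with $wZ\subset H$.
\smallskip

For (T2) in types $A_3$ and $D_4$, note that commuting reflections act identically on $\tau$. In type $H_3$, three mutually orthogonal reflections have product $-1$, so exactly two of them act by $-1$ on a joint eigenvector which is not fixed. In type $B_3$ one uses the coordinate basis of $V$. Statement (T2) also holds for $A_2$, with $\tau$ the reflection representation.

For $G(4,2,3)$ we put $\beta=5$, and claim the following.

\smallskip
\noindent(T3) If $Z$ is a Boolean line of $G(4,2,3)$ and $\ep_Z\chi\neq0$, then $\nu(\chi)>5$.
\smallskip

Indeed, $\chi$ is the restriction of a representation of $G(4,1,3)$ labelled by a multipartition $(\lambda^{(0)},\dots,\lambda^{(3)})$. The three coordinate hyperplanes contribute $|\lambda^{(1)}|+|\lambda^{(3)}|$ to the height. The other twelve contribute $0$, $4$ or at least $6$, and they contribute $4$ only if the non-empty components are $(2)$ and $(1)$. If $\ep_Z\chi\neq0$, both contributions are positive. So $\nu(\chi)\leq5$ would force $\chi$ to be $V$ or its dual, and both are killed by $\ep_Z$.

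\begin{lem}\label{small}
Let $W$ be one of these five groups, and let $N\in\cO(W)$ be torsion-free and locally admissible. Then every composition factor $L(\psi)$ of $N$ has $\nu(\psi)\leq\beta$. For the four real groups, $\psi$ is admissible.
\end{lem}

\begin{proof}
By (T1) it suffices to treat those $\psi$ of maximal height, since the two non-admissible entries have height $\beta$. By Lemma \ref{factors}(2), $\Delta(\psi)$ then has a non-zero torsion-free locally admissible quotient $M$. If no hyperplane is active for $M$, Lemma \ref{degree} with $Z=V$ gives $\nu(\psi)=0$.

Suppose that $H$ is an active hyperplane, and apply Lemma \ref{degree} with $Z=H$. A flat $Y\in\cY$ inside $H$ contributes $m_Y-1$ to the sum in \eqref{ineq}, by Lemma \ref{factors}(1). This number is $\frac12$, $1$, $\frac32$, $1$ for $A_2$, $B_2$, $I_2(5)$, $G(4,2,2)$ respectively. A Boolean flat of codimension two contributes $1$ if it is active, and $0$ otherwise. Counting flats, and taking $H$ non-coordinate for $B_3$ and $G(4,2,3)$, we obtain
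\begin{align*}
A_3:&\quad\nu(\psi)\leq1+2\cdot\tfrac12+1=3,\\
B_3:&\quad\nu(\psi)\leq1+2\cdot\tfrac12+1+1=4,\\
H_3:&\quad\nu(\psi)\leq1+2\cdot\tfrac12+2\cdot\tfrac32+2=7,\\
G(4,2,3):&\quad\nu(\psi)\leq1+4\cdot\tfrac12+1+1=5.
\end{align*}
By Lemma \ref{factors}, both hyperplanes through an active Boolean line are active. So if only coordinate hyperplanes are active in $B_3$ or $G(4,2,3)$, then no Boolean line is active, and we get $\nu(\psi)\leq1+2\cdot1=3$.

It remains to consider $D_4$. If no Boolean plane is active, the same count gives $\nu(\psi)\leq1+4\cdot\frac12=3$. Otherwise let $Z$ be an active Boolean plane. It contains two Boolean lines and two lines of type $A_3$. Each of the four has $n_X\leq3$; for the lines of type $A_3$ this follows from the case already proved. Hence $\nu(\psi)\leq2+4=6$.

If $\nu(\psi)=6$, the second part of Lemma \ref{degree} provides a non-zero vector of $\psi$ on which four mutually orthogonal reflections act by $-1$. There is no such vector in $\bigwedge^2V$. There is none in $V\otimes\tau$ either, because the product of the four reflections is $-1$, which acts there by $-1$. So $\psi=\tau$.
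\end{proof}

\subsection{The general case}
We return to the pair $(W,\cC)$, and assume that $W\neq G_{25},G_{32}$.

\begin{lem}\label{local}
Let $M\neq0$ be torsion-free and locally admissible, and let $Z$ be an active Boolean flat of maximal codimension $\ell$. Let $X\in\cX(Z)$. Then every constituent $\sigma$ of $M(b_X)$ with $\ep_Z\sigma\neq0$ is admissible and has height $m(X,Z)$. Moreover, the factor $W'$ of $W_X$ is not $G(4,2,3)$.
\end{lem}

\begin{proof}
Such a constituent exists because $Z$ is active. Write $\sigma=\sigma'\boxtimes\sigma''$ according to \eqref{split}. By (R2) and Lemma \ref{factors}(1) and (3), $L(\sigma')$ is a composition factor of the restriction of $M$ to $W'$. This restriction is torsion-free and locally admissible.

Suppose that $W'=W_H$ has rank one. If $H\notin\cC$ there is nothing to prove. If $H\in\cC$, then $X$ is Boolean and not active, so $\ep_H\sigma=0$ and $\nu(\sigma)=\ell=m(X,Z)$.

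If $W'=W_Y$ has rank two, then $0<\nu(\sigma')\leq m_Y$. So $\sigma'$ is admissible and has the least positive height.

Otherwise Lemmas \ref{list}(1) and \ref{small} apply. By (T3), $W'$ is not $G(4,2,3)$. By (T1), $\sigma'$ is the representation $\tau$ of the table, which is admissible and of minimal height.
\end{proof}

\begin{thm}\label{key}
Suppose that $W\neq G_{25},G_{32}$. If $\Delta(\chi)$ has a locally admissible quotient which is not torsion, then $\chi\in\Lambda$.
\end{thm}

\begin{proof}
Dividing by the torsion submodule, we obtain a non-zero torsion-free locally admissible quotient $M$. In rank at most two the assertion holds by definition, so let the rank be at least three. Let $Z_0$ be an active Boolean flat of maximal codimension $\ell$. If $Z_0$ is a line, then $W$ is $A_3$, $H_3$ or $D_4$ by Lemma \ref{list}(1), and Lemma \ref{small} applies. We may therefore assume that $\dim Z_0\geq2$.

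By Lemmas \ref{degree} and \ref{local} we have $\nu(\chi)\leq m(Z_0)$. Since $\ep_{Z_0}\chi\neq0$, Lemma \ref{lower} gives
\begin{equation}\label{equal}
\nu(\chi)=m(Z_0).
\end{equation}
Let $\cZ$ be the $\widetilde W$-orbit of $Z_0$. For $Z\in\cZ$, let $G_Z$ be the space of those $v\in\ep_Z\chi$ such that, for every $X\in\cX(Z)$, all constituents of $\C W_Xv$ are admissible of height $m(X,Z)$. Clearly $wG_Z=G_{wZ}$ for $w\in W$.

\smallskip
\emph{Step 1. We have $G_{Z_0}\neq0$. If $W$ has no parabolic subgroup of type $D_4$, then $G_Z=\ep_Z\chi$ for all $Z\in\cZ$.}

If $W$ has such a subgroup, it has equal parameters by Lemma \ref{list}(2). The second part of Lemma \ref{degree}, together with Lemma \ref{local} and \eqref{equal}, gives a non-zero vector of $G_{Z_0}$.

Suppose that it has none, and let $X\in\cX(Z_0)$. By Lemma \ref{local}, some admissible representation of $W_X$ not killed by $\ep_{Z_0}$ has height $m(X,Z_0)$. Then all irreducible representations of $W_X$ with this height which are not killed by $\ep_{Z_0}$ are admissible. This is clear when $W'$ has rank at most two, and follows from (T1) otherwise. Both this property and the number $m(Z_0)$ are invariant under $\widetilde W$. The claim now follows from \eqref{equal} and Lemma \ref{lower}.

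\smallskip
\emph{Step 2. For $Z\in\cZ$ and $H\in\cC$,}
\[
\ep_HG_Z\subseteq\sum_{Z'\in\cZ,\ Z'\subseteq H}G_{Z'} .
\]

Let $v\in G_Z$. If $H\supseteq Z$, then $\ep_Hv=v$. Otherwise put $X=H\cap Z$, so that $H$ is a hyperplane of the factor $W'$ of $W_X$.

If $W'$ has rank one, then $\nu_Xv=\ell v$, and so $\ep_Hv=0$.

Suppose that $W'$ is $A_2$, $A_3$, $B_3$, $H_3$ or $D_4$. Then $\C W'v$ is a sum of copies of $\tau$, by (T1). By (T2), $\ep_Hv$ is a linear combination of vectors $wv$ with $w\in W'$ and $wZ\subseteq H$, and $wv\in G_{wZ}$.

In the remaining case $W'$ has rank two and is not $A_2$. Then $W$ has no parabolic subgroup of type $D_4$, by Lemma \ref{list}(2). The flat $Z'=H\cap V^{W''}$ belongs to $\cZ$, by Lemma \ref{list}(3), and $\ep_Hv\in\ep_{Z'}\chi=G_{Z'}$.

\smallskip
\emph{Step 3. The representation $\chi$ is admissible.}

By Step 1 and irreducibility, $\chi=\sum_{Z\in\cZ}G_Z$. Let $Y\in\cY$, and let $e\in\C W_Y$ be the central idempotent of the representations of height greater than $m_Y$. Take $H\in\cC_Y$, and $Z'\in\cZ$ with $Z'\subseteq H$. The flat $Y$ has codimension one in $H$, and it does not contain $Z'$ because $W_{Z'}$ is abelian. Hence $Y\cap Z'\in\cX(Z')$. By the definition of $G_{Z'}$, we have $eG_{Z'}=0$.

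Step 2 now gives $e\ep_H\chi=0$ for every $H\in\cC_Y$, so $\nu_Ye\chi=0$. But $\nu_Y$ is invertible on $e\chi$. Therefore $e\chi=0$.
\end{proof}

\section{The freeness of $TL(W,\cC)$}\label{s5}

Put $d_\Lambda=\sum_{\chi\in\Lambda}(\dim\chi)^2$. For very general $u$, no difference $c(\chi)-c(\psi)$ is a non-zero integer, for $W$ or for any parabolic subgroup. All the categories $\cO$ are then semisimple. By (R1), (R3) and the proof of Lemma \ref{lift}, the simple $TL_u$-modules are the $S(\chi)$ with $\chi\in\Lambda$. Such points are Zariski dense, so the finitely generated $R$-module $TL(W,\cC)$ has generic rank $d_\Lambda$. By semicontinuity,
\begin{equation}\label{geq}
\dim TL_u\geq d_\Lambda\qquad\text{for all }u.
\end{equation}

\subsection{A filtration by Specht modules}
List $\Irr W$ as $\chi_1,\chi_2,\dots$ with $\re c(\chi_j)$ weakly decreasing. By (O1) and (O2), the object $P$ has a filtration $0=P_0\subset P_1\subset\cdots$ such that $P_j/P_{j-1}$ is a sum of $\dim\chi_j$ copies of $\Delta(\chi_j)$. Each $P_j$ is stable under all endomorphisms of $P$. So the $\KZ(P_j)$ are two-sided ideals of $\cH_u$. Let $I_j$ be their images in $TL_u$.

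\begin{lem}\label{layers}
Suppose that $W\neq G_{25},G_{32}$. If $\chi_j\notin\Lambda$, then $I_j=I_{j-1}$. If $\chi_j\in\Lambda$, then the natural surjection $S(\chi_j)^{\oplus\dim\chi_j}\to I_j/I_{j-1}$ is an isomorphism. In particular $\dim TL_u=d_\Lambda$.
\end{lem}

\begin{proof}
Let $M$ be the minimal lift of the left regular module $TL_u$. The element $1\in TL_u=\Hom(P,M)$ gives a map $P\to M$ with torsion cokernel, and this map is therefore surjective. Let $M_j$ be the image of $P_j$, so that $\KZ(M_j)=I_j$.

By Lemma \ref{lift}, $M_j/M_{j-1}$ is locally admissible. It is a sum of quotients of $\Delta(\chi_j)$. If $\chi_j\notin\Lambda$, each of these is torsion by Theorem \ref{key}, and so $I_j=I_{j-1}$. If $\chi_j\in\Lambda$, then $\dim I_j/I_{j-1}\leq(\dim\chi_j)^2$. By \eqref{geq}, all these inequalities are equalities.
\end{proof}

\subsection{The groups $G_{25}$ and $G_{32}$}\label{s52}
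Here $\cC=\cA$. The algebra $\cH$ is the quotient of the group algebra of the braid group on $m=4$ or $5$ strands by the relations $(T_i-1)(T_i-u_1)(T_i-u_2)=0$ \cite{BMR}. Let $C_m$ be the $m$th Catalan number.

\begin{lem}\label{cubic}
For these groups $TL(W,\cC)$ is free of rank $2C_m-1$, that is, of rank $27$ for $G_{25}$ and $83$ for $G_{32}$.
\end{lem}

\begin{proof}
The groups $W_Y$ are conjugate and of type $G_4$, with heights $0$, $2$, $\frac83$ and $4$. The generic modules of height at most $2$ are the trivial module and the two-dimensional modules with eigenvalues $\{1,u_1\}$ and $\{1,u_2\}$. Put $E_i=T_i-1$. On these modules, and hence in $TL(W,\cC)$,
\begin{equation}\label{rel}
E_iE_jE_i=-T_iE_i,\qquad T_iE_iE_j=E_iT_jE_j\qquad(|i-j|=1).
\end{equation}
The second relation holds for all $i$ and $j$, by induction on $|i-j|$. Indeed, if $|i-j|\geq2$ and $i'$ is the neighbour of $i$ nearer to $j$, then
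\[
E_iT_jE_j=-T_i^{-1}E_iE_{i'}T_jE_jE_i=-T_i^{-1}E_iT_{i'}E_{i'}E_jE_i=-E_iE_{i'}E_iE_j=T_iE_iE_j .
\]
So, in a non-empty word in the $E_i$, a factor $T_i$ placed beside a letter $E_i$ may be moved beside any other letter $E_j$, where it becomes $T_j$.

Since $E_i^2=(T_i-1)E_i$, the usual reduction of Temperley--Lieb words \cite{Jo} applies. It expresses every non-empty word as $g(T_i)w$, where $w$ is one of the $C_m-1$ non-empty reduced words, $E_i$ is its first letter, and $g$ is a polynomial over $R$. By the cubic relation we may take $\deg g\leq1$. Thus $2C_m-1$ elements span the algebra.

Over $K$, the ordinary Temperley--Lieb algebras with eigenvalues $\{1,u_1\}$ and $\{1,u_2\}$ are semisimple quotients of dimension $C_m$. They have only the trivial module in common. So the generic rank is at least $2C_m-1$, and the spanning set is a basis.
\end{proof}

\subsection{The main theorem}

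\begin{thm}\label{free}
Let $W$ be any irreducible unitary reflection group and $\cC$ any orbit of its reflecting hyperplanes. Then $TL(W,\cC)$ is a free $R$-module of rank $\sum_{\chi\in\Lambda}(\dim\chi)^2$.
\end{thm}

\begin{proof}
For $G_{25}$ and $G_{32}$ this is Lemma \ref{cubic}, as the generic rank is $d_\Lambda$. In all other cases, Lemma \ref{layers} shows that the finitely generated module $TL(W,\cC)$ has fibres of constant dimension $d_\Lambda$ at the closed points of the reduced affine variety $\operatorname{Spec}R$. It is therefore projective. Finitely generated projective modules over a Laurent polynomial ring over a field are free \cite{Sw}.
\end{proof}

A free module has no torsion, so we obtain the following consequence.

\begin{cor}
The annihilator in $\cH$ of the simple $K\cH$-modules labelled by $\Lambda$ is generated by the ideals $J_Y$ of the parabolic subalgebras of rank two.
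\end{cor}

\section{Irreducible representations and decomposition numbers}\label{s6}

In this section $W\neq G_{25},G_{32}$, the point $u$ is arbitrary, and $k$ is chosen as in Section \ref{s2}. Put $\Lambda_0=\{\chi\in\Lambda\mid D(\chi)\neq0\}$.

\begin{thm}\label{simples}
\begin{enumerate}
\item The algebra $TL_u$ has a chain of two-sided ideals whose layers, as left modules, are the $S(\chi)^{\oplus\dim\chi}$ for $\chi\in\Lambda$.
\item The $D(\psi)$ with $\psi\in\Lambda_0$ form a complete set of non-isomorphic simple $TL_u$-modules.
\item For $\chi\in\Lambda$ and $\psi\in\Lambda_0$ we have $[S(\chi):D(\psi)]=[\Delta(\chi):L(\psi)]$. This number is $1$ if $\chi=\psi$, and otherwise vanishes unless $c(\chi)-c(\psi)\in\Z_{>0}$.
\item If $\Lambda_0=\Lambda$, then $TL_u$ is quasi-hereditary, with standard modules $S(\chi)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Lemma \ref{layers}. It shows that $S(\psi)$, and hence $D(\psi)$, is a $TL_u$-module for $\psi\in\Lambda$. Conversely, a simple $TL_u$-module is some $D(\psi)$, with minimal lift $L(\psi)$. Lemma \ref{lift} and Theorem \ref{key} give $\psi\in\Lambda$. This proves (2). Part (3) follows from (O1) and the exactness of $\KZ$.

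For (4), let $\psi\in\Lambda_0$. Then $P(\psi)$ is a direct summand of $P$, and the corresponding summand of $TL_u$ is the projective cover of $D(\psi)$. The filtration $(P_j)$ respects direct sum decompositions. By Lemma \ref{layers}, this projective cover is therefore filtered by the $S(\chi)$, $\chi\in\Lambda$, with the multiplicities of $\Delta(\chi)$ in $P(\psi)$. So it has $S(\psi)$ at the top, and its other layers satisfy $c(\chi)-c(\psi)\in\Z_{>0}$. Together with (3), these are the axioms of a highest weight category.
\end{proof}

\begin{thm}\label{qh}
Suppose that the reflections of $W$ form a single conjugacy class of involutions, and that $q\neq-1$. Then $\Lambda_0=\Lambda$, and $TL_u$ is quasi-hereditary.
\end{thm}

\begin{proof}
The case of rank one is clear. Let $\chi\in\Lambda$, and let $Z$ be a Boolean flat of maximal codimension with $\ep_Z\chi\neq0$. Lemma \ref{local}, applied to $\Delta(\chi)$, and \eqref{sum} give $\nu(\chi)=m(Z)$.

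The parameters are equal, so every composition factor $L(\psi)$ of the radical of $\Delta(\chi)$ has $\nu(\psi)<m(Z)$. Hence $\ep_Z\psi=0$, by Lemma \ref{lower}. As $q\neq-1$, the category $\cO(W_Z)$ is semisimple. By (R1), the standard module of the sign character of $W_Z$ occurs in $\Res_Z\Delta(\chi)$, but in none of these $\Res_ZL(\psi)$. It therefore occurs in $\Res_ZL(\chi)$, and $L(\chi)$ is not torsion.
\end{proof}

\begin{cor}\label{ss}
Suppose that the reflections of $W$ form a single class of involutions. If $q^{2(\nu(\chi)-\nu(\psi))}\neq1$ for all $\chi,\psi\in\Lambda$ of different heights, then $TL_u$ is semisimple.
\end{cor}

\begin{proof}
Here $c(\chi)=2k\nu(\chi)$ and $q=e^{2\pi ik}$. The number $2\nu(\chi)$ is a rational algebraic integer. By Theorem \ref{simples}, the $S(\chi)$, $\chi\in\Lambda$, are simple and pairwise non-isomorphic. The squares of their dimensions add up to $\dim TL_u$.
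\end{proof}

\begin{exmp}
In $G_{24}$ and $G_{27}$, all flats of codimension two belong to $\cY$. A hyperplane of $G_{24}$ contains four flats of type $A_2$ and four of type $B_2$. A hyperplane of $G_{27}$ contains eight of type $A_2$, four of type $B_2$ and four of type $I_2(5)$. By \eqref{sum}, a non-trivial $\chi$ is admissible if and only if its height is $7$, respectively $15$. In both cases this means that $\chi(s)=\chi(1)/3$ for a reflection $s$.

We have $G_{24}=2\times L_2(7)$ and $G_{27}=2\times3.A_6$. The character tables in \cite{At} show that the admissible degrees are $1,3,3,6$ and $1,3,3,3,3,6,6$. So the Temperley--Lieb algebras of these groups have dimensions $55$ and $109$ for every $q\in\C^*$. They are quasi-hereditary for $q\neq-1$, and semisimple unless $q^{14}=1$, respectively $q^{30}=1$.
\end{exmp}

\section{Further problems}

Our proof of Theorem \ref{free} uses complex monodromy. It does not decide whether $TL(W,\cC)$ has a free form over $\Z[u^{\pm1}]$ for the non-real exceptional groups, as it does for Coxeter groups by \cite{Gr}. An integral basis, and a diagram calculus for it, would be of interest.

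Theorem \ref{simples} identifies the decomposition numbers with multiplicities in category $\cO$, but gives no closed formula. In \cite{LL1} they are found to be $0$ or $1$. One may ask how far this remains true for other groups.

Finally, for $G_{25}$, $G_{31}$ and $G_{32}$ one could remove only linear characters in rank two. This gives larger algebras than those of Definition \ref{def}, and we do not know whether they are flat.

\begin{thebibliography}{99}

\bibitem{BE} R. Bezrukavnikov and P. Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. 14 (2009), 397--425.

\bibitem{BMR} M. Brou\'e, G. Malle and R. Rouquier, \emph{Complex reflection groups, braid groups, Hecke algebras}, J. Reine Angew. Math. 500 (1998), 127--190.

\bibitem{CC} E. Chavli and M. Chlouveraki, \emph{The freeness and trace conjectures for parabolic Hecke subalgebras}, arXiv:2007.11535.

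\bibitem{CCPP} E. Chavli, M. Chlouveraki, G. Pfeiffer and K. Psaromiligkos, \emph{The BMM symmetrising trace conjecture holds for all complex reflection groups}, arXiv:2611.21912.

\bibitem{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{EV} H. Esnault and E. Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. 86 (1986), 161--194.

\bibitem{Et} P. Etingof, \emph{Proof of the Brou\'e--Malle--Rouquier conjecture in characteristic zero (after I. Losev and I. Marin--G. Pfeiffer)}, Arnold Math. J. 3 (2017), 445--449.

\bibitem{Fan} C. K. Fan, \emph{Structure of a Hecke algebra quotient}, J. Amer. Math. Soc. 10 (1997), 139--167.

\bibitem{Fe} M. Feigin, \emph{Generalized Calogero--Moser systems from rational Cherednik algebras}, Selecta Math. 18 (2012), 253--281.

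\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{GGOR} V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, \emph{On the category $\cO$ for rational Cherednik algebras}, Invent. Math. 154 (2003), 617--651.

\bibitem{Gr} J. J. Graham, \emph{Modular representations of Hecke algebras and related algebras}, Ph.D. thesis, University of Sydney, 1995.

\bibitem{GGJL} S. Griffeth, A. Gusenbauer, D. Juteau and M. Lanini, \emph{Parabolic degeneration of rational Cherednik algebras}, Selecta Math. 23 (2017), 2705--2754.

\bibitem{Jo} V. F. R. Jones, \emph{Index for subfactors}, Invent. Math. 72 (1983), 1--25.

\bibitem{LL1} G. Lehrer and M. Lyu, \emph{Generalised Temperley--Lieb algebras of type $G(r,1,n)$}, arXiv preprint, 2022.

\bibitem{LL2} G. Lehrer and M. Lyu, \emph{Generalised Temperley--Lieb algebras of type $G(r,p,n)$}, preprint.

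\bibitem{LS} G. Lusztig and N. Spaltenstein, \emph{Induced unipotent classes}, J. London Math. Soc. (2) 19 (1979), 41--52.

\bibitem{MS} P. Martin and H. Saleur, \emph{The blob algebra and the periodic Temperley--Lieb algebra}, Lett. Math. Phys. 30 (1994), 189--206.

\bibitem{MW} P. Martin and D. Woodcock, \emph{Generalized blob algebras and alcove geometry}, LMS J. Comput. Math. 6 (2003), 249--296.

\bibitem{OT} P. Orlik and H. Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem{Ro} R. Rouquier, \emph{$q$-Schur algebras and complex reflection groups}, Mosc. Math. J. 8 (2008), 119--158.

\bibitem{Sh} P. Shan, \emph{Crystals of Fock spaces and cyclotomic rational double affine Hecke algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 147--182.

\bibitem{Sw} R. G. Swan, \emph{Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. 237 (1978), 111--120.

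\bibitem{TL} H. N. V. Temperley and E. H. Lieb, \emph{Relations between the `percolation' and `colouring' problem and other graph-theoretical problems associated with regular planar lattices}, Proc. Roy. Soc. London Ser. A 322 (1971), 251--280.

\end{thebibliography}

\end{document}
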